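\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\1{{\mathbf 1}}
\DeclareMathOperator{\tr}{tr}

\title{Markov representation of Gaussian and GARCH-type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which stationary Gaussian sequences are instantaneous functions of an ergodic Harris chain, and which can be split into i.i.d.\ cycles. Apart from a polynomial factor, the spectral density has to be positive and equal to a constant plus upward tents with summable heights. This condition is strictly stronger than absolute regularity, and it is sensitive to the sign of the dependence. For Poisson INGARCH($\infty$) processes with coefficients of order $j^{-\gamma}$ we show that i.i.d.\ cycles always exist if $\gamma>3/2$, while for $\gamma=3/2$ the process can be absolutely regular without being a function of any such chain. The proofs rest on a random-cluster expansion and on an entropy comparison.
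\end{abstract}

\section{Introduction}

In a GARCH-type model the law of the next observation depends on the past through a hidden parameter,
\begin{equation}\label{model}
Y_t\mid\mathcal F_{t-1}\sim Q(\lambda_t),\qquad \lambda_t=g(Y_{t-1},Y_{t-2},\ldots).
\end{equation}
The theory of these models has been shaped by one obstacle: the natural Markov state is often not irreducible, so that the theory of Harris chains does not apply to it. For count data this occurs already at order $(1,1)$. Fokianos, Rahbek and Tj\o stheim (2009) therefore perturbed the model. Neumann (2011) and Doukhan and Neumann (2019) used couplings to prove absolute regularity ($\beta$-mixing) of the observations directly, the latter under a semi-contractive condition, although the hidden process need not be mixing at all.

This leaves open whether the obstacle lies in the process or only in the choice of state. Is there some other ergodic Harris chain $(Z_t)$ with $Y_t=h(Z_t)$? Can the process even be cut into i.i.d.\ pieces? Either property implies absolute regularity and gives access to renewal theory.

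The question is an old one. Berbee and Bradley (1984) constructed a countably-valued process with a very strong mixing property and no Markov representation. Sufficient conditions for chains with complete connections were given by Lalley (1986), Berbee (1987) and Comets, Fern\'andez and Ferrari (2002). They bound the worst-case influence of the remote past. For Hawkes processes, the continuous-time relatives of INGARCH($\infty$) models, Graham (2021) and Raad (2019) obtained regeneration when the kernel has at least a first moment.

We know of no necessary and sufficient condition, even for Gaussian sequences. This contrasts with the mixing theory of such sequences. Write the spectral density as $f=|P|^2e^u$, where $P$ is a polynomial with zeros on the unit circle. Strong mixing corresponds to $u$ having vanishing mean oscillation (Helson and Sarason, 1967), and absolute regularity to $\sum_k|k||\hat u_k|^2<\infty$ (Ibragimov and Solev, 1969); see Peller (1998) for a survey.

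Our main result adds the Markov representation to this list. A Gaussian sequence has one if and only if $f=|P|^2w$, where $w$ is strictly positive and
\begin{equation}\label{tents}
w(\theta)=c+\sum_i H_i\Big(1-\frac{\operatorname{dist}(\theta,\theta_i)}{h_i}\Big)_+,
\qquad H_i\ge0,\quad \sum_iH_i<\infty .
\end{equation}
Here $c$ is real, $0<h_i\le\pi$, and distance is measured on the circle. The sequence splits into i.i.d.\ cycles if and only if, in addition, $P$ is constant.

The sign restriction in \eqref{tents} is essential. Let $(c_k)$ be non-negative, convex and summable, and let $f>0$. If the covariances at lags $k\ge1$ are $c_k$, then i.i.d.\ cycles always exist. If they are $-c_k$, then a Markov representation exists exactly when $\sum_kc_k\log k<\infty$. In both cases the sequence is absolutely regular.

Gaussian autoregressions of infinite order are the case $Q(\lambda)=\mathcal N(\lambda,1)$ of \eqref{model} with linear $g$. We also treat the INGARCH($\infty$) model
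\begin{equation}\label{ingarch}
Y_t\mid\mathcal F_{t-1}\sim\mathrm{Poisson}(\lambda_t),\qquad
\lambda_t=\omega+\sum_{j\ge1}a_jY_{t-j},
\end{equation}
where $\omega>0$, $a_j\ge0$ and $\sum_ja_j<1$. Under a bound $a_j=O(j^{-\gamma})$, absolute regularity holds for all $\gamma>1$, and a first moment of the coefficients is guaranteed for $\gamma>2$. We show that the exact threshold for a Markov representation is $\gamma=3/2$.

Section~2 begins with the definitions and the spectral conditions. The cycles are constructed in Subsection~2.1, and Subsection~2.2 explains the ideas informally. The results are stated in Subsection~2.3, and Subsection~2.4 mentions some applications. Section~3 contains the proofs.

\section{Assumptions and main results}

Let $Y=(Y_t)_{t\in\Z}$ be real-valued and strictly stationary. We say that $Y$ has a \emph{Markov representation} if it has the law of $(h(Z_t))_t$, where $h$ is measurable and $(Z_t)$ is a stationary, aperiodic, positive Harris recurrent chain on a countably generated state space.

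We call $Y$ \emph{regenerative} if it has the law of the stationary concatenation of i.i.d.\ finite words, the \emph{cycles}, whose length $\tau\ge1$ is aperiodic and has finite mean. The right endpoints of the cycles are the \emph{cuts}. They form a stationary renewal set $R\subset\Z$.

\begin{rem}\label{R1}
A regenerative sequence has a Markov representation: take as the state the current cycle and the position within it. Markov representations pass to finite moving averages, by means of the chain $(Z_t,\ldots,Z_{t-d})$.
\end{rem}

For a function on the circle, $\int u$ denotes its mean value. Spectral densities are normalized by $r_k=\operatorname{cov}(Y_0,Y_k)=\int e^{ik\theta}f$. For a continuous real function $u$, let
\[
e_n(u)=\inf\Big\{\int(u-p)\colon\ p\le u,\ p\text{ a trigonometric polynomial of degree at most }n\Big\}.
\]
We consider two conditions on $u$.
\begin{itemize}
\item[{\bf (A1)}] (\emph{Tent condition})\\
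The function $u$ has a representation as on the right-hand side of \eqref{tents}.
\item[{\bf (A2)}] (\emph{One-sided approximation condition})\\
$\sum_{n\ge1}e_n(u)<\infty$.
\end{itemize}

\begin{lem}\label{L1}
Conditions (A1) and (A2) are equivalent. If $u$ satisfies them, so does $\Psi\circ u$ for every non-decreasing $C^2$ function $\Psi$ on the range of $u$.
\end{lem}

\subsection{Definition of the cuts}

Suppose that $Y$ has finite variance and put $\bar Y_t=Y_t-\E Y_t$. An \emph{expansion} of a random variable $\Phi=\Phi(Y)$ is an almost sure identity
\begin{equation}\label{expansion}
\Phi=\sum_\alpha U_\alpha-\sum_k\varkappa_k|\bar Y_k|,
\end{equation}
where the sums are countable, the $\varkappa_k\ge0$ are constants, and $U_\alpha\ge0$ depends only on the observations in a finite interval $I_\alpha$. Its \emph{cost} is
\[
\sum_\alpha|I_\alpha|\,\E U_\alpha+\sum_k\varkappa_k .
\]
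Let $\Phi_t$ and $U_{\alpha,t}$ denote the translates by $t$. Given $Y$, declare each pair $(\alpha,t)$ \emph{open} with probability $1-e^{-U_{\alpha,t}}$, independently. Then set
\begin{equation}\label{cuts}
R=\{s\colon\ \text{no open pair }(\alpha,t)\text{ has }\{s,s+1\}\subset I_\alpha+t\}.
\end{equation}
This is the random-cluster device of Fortuin and Kasteleyn (1972), in the form of Edwards and Sokal (1988).

We refer to $(Y_t)_{t\le0}$ as the past and to $(Y_t)_{t\ge1}$ as the future. A random variable is \emph{separated} if it is the sum of a function of the past and a function of the future.

\begin{lem}\label{L2}
Let $Y$ be ergodic and let $\Phi$ have an expansion of finite cost. Suppose that the joint law of past and future is equivalent to a product measure, with density $D$. Suppose also that $\sum_{|t|\le N}\Phi_t+A_N\to\log D$ in probability, for some separated variables $A_N$. Then $Y$ is regenerative, with cuts \eqref{cuts}.
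\end{lem}

The next lemma supplies the expansions. Let $\ell\ge1$ be a power of two and let $\gamma_k$ be complex numbers. For $r\ge0$ put
\[
n_r=2^r\ell,\qquad z_r=\sum_{|k|<n_r}\gamma_k\bar Y_{-k},\qquad \gamma_r^*=\sup_{|k|\ge n_r}|\gamma_k|.
\]

\begin{lem}\label{L3}
Let $Y$ have a bounded spectral density $f$. Let $0\le\psi_0\le\psi_1\le\cdots$ be measurable functions of $(y,z)$ such that $\psi_r$ is $K_r$-Lipschitz in $z$. Suppose that $\psi_r(Y_0,z_r)\to\Phi$ in probability and that
\[
M=n_0\E\psi_0(Y_0,z_0)+\sum_{r\ge0}n_r\Big\{K_rn_r^{1/2}\gamma_r^*+\E(\psi_{r+1}-\psi_r)(Y_0,z_{r+1})\Big\}<\infty.
\]
Then $\Phi$ has an expansion of cost at most $CM$, where $C$ depends only on $\sup f$.
\end{lem}

\subsection{A first look at the role of the sign}

This subsection is only a guide to the proofs. Suppose that $Y$ is Gaussian and that $1/f=c-\sum_i|\hat g_i|^2$, with filters $g_i$ of finite lengths $\ell_i$ and $\sum_i\ell_i\|g_i\|_2^2<\infty$. Formally, the log-density of $Y$ is
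\[
-\frac c2\sum_ty_t^2+\frac12\sum_{i,t}|(g_i*y)_t|^2 .
\]
Every interaction between different times is non-negative. Conditioning on a cut removes the interactions that cross it, and past and future become independent. A tent is not the square of a finite filter, so the filters have to be truncated. This creates negative errors. We cap the squares so that these errors grow only linearly, and Lemma~\ref{L3} then reduces them to single observations at a bounded cost.

Conversely, suppose that $Y$ is regenerative. Forbidding cycles longer than $n$ costs about $\P(\tau>n)$ in log-probability per unit of time. It yields a lower bound for the Gaussian log-density. Once noise has been added, this bound is nearly a sum of terms of range $O(n)$. Such terms cannot distinguish white noise from any other Gaussian noise with the same first $O(n)$ covariances. By duality this produces a polynomial minorant of $-1/F$, where $F$ is the spectral density of the noisy sequence. Its error is of order $\P(\tau>n)$, up to summable terms. Thus $\E\tau<\infty$ turns into (A2).

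\subsection{Main results}

The two directions are contained in the following propositions.

\begin{prop}\label{P1}
A stationary Gaussian sequence whose spectral density is strictly positive and satisfies (A1) is regenerative.
\end{prop}

\begin{prop}\label{P2}
Let a regenerative Gaussian sequence have a continuous spectral density $f$, and let $\sum_{k\ge1}kr_k^2<\infty$. Then $f$ satisfies (A2).
\end{prop}

They lead to our main theorem, which requires no a priori assumption on the spectrum.

\begin{thm}\label{T1}
Let $Y$ be a non-constant stationary Gaussian sequence.
\begin{itemize}
\item[(i)] $Y$ is regenerative if and only if it has a strictly positive spectral density satisfying (A1), or equivalently (A2).
\item[(ii)] $Y$ has a Markov representation if and only if it has a spectral density $|P(e^{i\theta})|^2w(\theta)$, where $P$ is a real polynomial with all its zeros on the unit circle, and $w$ is strictly positive and satisfies (A1).
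\end{itemize}
\end{thm}

\begin{cor}\label{C1}
Let $(c_k)_{k\ge1}$ be non-negative, convex and summable. Let $Y$ be a stationary Gaussian sequence with a continuous, strictly positive spectral density.
\begin{itemize}
\item[(i)] If $r_k=c_k$ for $k\ge1$, then $Y$ is regenerative.
\item[(ii)] If $r_k=-c_k$ for $k\ge1$, then $Y$ is absolutely regular. It is regenerative if $\sum_kc_k\log k<\infty$, and has no Markov representation otherwise.
\end{itemize}
\end{cor}

For example, the two signs lead to different answers when $c_k$ is proportional to $1/(k\log^2(k+1))$.

We turn to counts. Model \eqref{ingarch} has a stationary solution with finite mean, unique in law, and all its moments are finite (Doukhan, Fokianos and Tj\o stheim, 2012).

\begin{thm}\label{T2}
Let $Y$ be this solution and assume that $\sum_jja_j^2<\infty$.
\begin{itemize}
\item[(i)] $Y$ is absolutely regular.
\item[(ii)] If $a_j=O(j^{-\gamma})$ for some $\gamma>3/2$, then $Y$ is regenerative.
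\item[(iii)] If $Y$ has a Markov representation, then the Hankel matrix $(a_{i+j})_{i,j\ge1}$ is of trace class.
\item[(iv)] There are coefficients $a_j=O(j^{-3/2})$, with $\sum_ja_j$ arbitrarily small, for which $Y$ has no Markov representation.
\end{itemize}
\end{thm}

\begin{rem}
Theorem~\ref{T2} identifies the critical exponent. Unlike Theorem~\ref{T1}, it does not decide the question for every individual coefficient sequence. Part (iv) shows that, for contractive models of infinite order, absolute regularity cannot always be obtained from Harris theory by a better choice of state.
\end{rem}

\subsection{Some applications in time series}

For the Gaussian autoregression $Y_t=\sum_ja_jY_{t-j}+\varepsilon_t$ with $\sum_j|a_j|<1$, Theorem~\ref{T1} and Lemma~\ref{L1} show that a Markov representation exists exactly when $-|1-\sum_ja_je^{ij\theta}|^2$ satisfies (A1). The same criterion applies to the absolute returns in a log-ARCH($\infty$) model with these coefficients and log-normal squared innovations.

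If observations are drawn independently from laws $Q(X_t)$, given a regenerative sequence $X$, then they are regenerative with the same cuts. This covers stochastic volatility models, log-Gaussian Cox counts and Gaussian copula counts whose latent sequence satisfies Theorem~\ref{T1}(i). Their additive functionals are therefore randomly stopped i.i.d.\ sums, up to two boundary terms. Note that the cuts \eqref{cuts} use auxiliary randomness and the whole trajectory.

\section{Proofs}

The letters $C,c$ denote positive constants that may change from line to line. Gaussian sequences are taken to be centred. We use the following two published results.

\emph{Reverse hypercontractivity} (Borell, 1982, with exponents $1/2$ and $-1$). If $(\xi,\eta)$ is a Gaussian pair of random vectors whose canonical correlations are at most $1/2$, and $g\ge0$, then
\begin{equation}\label{borell}
\E\big[\,1/\E(g(\xi)\mid\eta)\,\big]\le\big(\E\sqrt{g(\xi)}\big)^{-2}.
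\end{equation}
By the Cauchy--Schwarz inequality it follows, for $[0,1]$-valued functions $a$ and $b$, that
\begin{equation}\label{borell2}
\E[a(\xi)b(\eta)]\ge(\E a(\xi))^2(\E b(\eta))^2 .
\end{equation}

\emph{Peller's theorem} (Peller, 1980; see also Peller, 1998). For a purely non-deterministic Gaussian sequence, let $\Pi_-$ and $\Pi_+$ be the orthogonal projections onto the closed linear spans of past and future. Then $\Pi_-\Pi_+$ is of trace class if and only if $f=|P|^2e^u$, where the polynomial $P$ has its zeros on the unit circle and $u$ is a real function in the Besov space $B^1_{1,1}$. We only need that such a $u$ is continuous and has $\sum_k|k||\hat u_k|^2<\infty$. Both properties pass to $e^u$.

\begin{proof}[Proof of Lemma~\ref{L1}]
Let $\|b''\|$ denote the total variation over one period of the distributional second derivative of $b$. The one-sided Jackson inequality of Ganelius (1956) states that $e_n(b)\le Cn^{-2}\|b''\|$. A tent $\Lambda$ of height one and half-width $h$ therefore has $e_n(\Lambda)\le C\min\{h,1/(n^2h)\}$, so that $\sum_ne_n(\Lambda)\le C$. Since $e_n$ is sublinear and continuous in the supremum norm, (A1) implies (A2). It remains to show that (A2) for $u$ implies (A1) for $\Psi\circ u$.

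\emph{Step 1.} We claim that, for every $m\ge1$, a continuous periodic $b\ge0$ with $\|b''\|<\infty$ is a sum of upward tents of total height at most
\begin{equation}\label{height}
C\Big(2^m\int b+2^{-m}\|b''\|\Big).
\end{equation}
Put $h_j=2\pi2^{-j}$ and $\delta_j(x)=8h_j|b''|([x-2h_j,x+2h_j])$. Let $S_j$ be piecewise linear with values $(b(x)-\delta_j(x))_+$ at the nodes $x\in h_j\Z$. We show that $S_j\le S_{j+1}$, using
\begin{equation}\label{mid}
\big|b(x)-\tfrac12\{b(x-h)+b(x+h)\}\big|\le\tfrac h2\,|b''|([x-h,x+h]).
\end{equation}
At a node of level $j$ the inequality holds because $\delta_{j+1}\le\delta_j$. At a new node $x$ with neighbours $x_\pm=x\pm h_j/2$, \eqref{mid} gives
\[
b(x)-\delta_{j+1}(x)\ge\tfrac12\{b(x_-)+b(x_+)\}-\tfrac{17}{32}\min\{\delta_j(x_-),\delta_j(x_+)\}.
\]
This suffices if $S_j$ is positive at both neighbours, and there is nothing to prove if it vanishes at both. If it is positive only at $x_+$, say, then \eqref{mid} at $x_-$ with step $h_j$, together with $b\ge0$, gives $b(x_-)\ge\frac7{16}\delta_j(x_+)$. The right-hand side above is then at least $\frac12\{b(x_+)-\delta_j(x_+)\}=S_j(x)$.

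Thus $S_j$ increases to $b$, and $\int(b-S_j)\le C4^{-j}\|b''\|$. A non-negative piecewise linear function with nodes in $h_j\Z$ is a sum of tents whose total height is $2^j$ times its mean. Applying this to $S_m$ and to $S_{j+1}-S_j$, $j\ge m$, proves \eqref{height}.

\emph{Step 2.} Choose polynomials $p_m\le u$ of degree at most $2^m$ such that $\epsilon_m=\int(u-p_m)$ satisfies $\sum_m2^m\epsilon_m<\infty$. Bernstein's inequality gives $\|(p_m-p_{m-1})''\|\le C4^m(\epsilon_m+\epsilon_{m-1})$. Hence $M_m=\sum_{j\le m}\|p_j''\|$ satisfies $\sum_m2^{-m}M_m<\infty$.

The functions $u_m=\max\{\min u,p_0,\ldots,p_m\}$ increase to $u$ in $L^1$. Since $u_m''\ge-\sum_{j\le m}|p_j''|$ and $u_m''$ has total mass zero, we have $\|u_m''\|\le2M_m$. Integration by parts gives $\int(u_m')^2\le CM_m$, and so $\|(\Psi\circ u_m)''\|\le CM_m$. The functions $b_m=\Psi\circ u_m-\Psi\circ u_{m-1}$ are non-negative, with $\int b_m\le C\epsilon_{m-1}$ and $\|b_m''\|\le CM_m$. Apply Step~1 to each $b_m$ and to $\Psi\circ u_0-\Psi(\min u)$. The bounds \eqref{height} are summable, which proves (A1).
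\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
Let $\Xi$ be the sum of all $U_{\alpha,t}$ with $\{0,1\}\subset I_\alpha+t$. Its mean is at most the cost, so $\P(0\in R)=\E e^{-\Xi}>0$. In the same way $\P(\{0,1\}\subset R)>0$. By ergodicity, $R$ is almost surely unbounded in both directions.

Under a law equivalent to a product measure, the separated variables are closed under convergence in probability. Indeed, pass to an almost surely convergent subsequence. By Fubini's theorem, for a typical $(x_0,y_0)$ the identity $A(x,y)=A(x,y_0)+A(x_0,y)-A(x_0,y_0)$ passes to the limit for almost all $(x,y)$.

The terms in the expansion of $\Phi_t$ that do not contribute to $\Xi$ have a separated sum. It follows that $\log D-\Xi$ is separated. Given $0\in R$, the law of $Y$ has a density proportional to $De^{-\Xi}$ with respect to the product measure, so past and future are independent. The pairs $(\alpha,t)$ lying on one side are opened using only the observations on that side, and they determine the cuts on that side.

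Under the Palm measure $\P(\,\cdot\mid0\in R)$ the cycles form a stationary sequence. We have just shown that those before $0$ are independent of those after $0$. Hence they are i.i.d. Their mean length is $1/\P(0\in R)$ by Kac's formula, and length one has positive probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L3}]
Put $d_r=|z_{r+1}-z_r|$ and $U_r=\psi_{r+1}(Y_0,z_{r+1})-\psi_r(Y_0,z_r)+K_rd_r$. Then
\[
0\le U_r\le(\psi_{r+1}-\psi_r)(Y_0,z_{r+1})+2K_rd_r,\qquad \E d_r\le Cn_r^{1/2}\gamma_r^*,
\]
and $U_r$ depends on an interval $I$ of length $4n_r$. In the identity
\[
\Phi=\psi_0(Y_0,z_0)+\sum_rU_r-\sum_rK_rd_r
\]
the non-negative terms therefore cost at most $CM$.

To treat the last sum, write $d_r=|\sum_{k\in I}c_k\bar Y_k|$ with $|c_k|\le\gamma_r^*$. For a dyadic subinterval $J$ of $I$, with halves $J'$ and $J''$, put $S_J=|\sum_{k\in J}c_k\bar Y_k|$. Then
\[
-d_r=\sum_{|J|\ge2}(S_{J'}+S_{J''}-S_J)-\sum_{k\in I}|c_k||\bar Y_k| .
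\]
By the triangle inequality this is an expansion. Since $\E S_J\le C\gamma_r^*|J|^{1/2}$, its cost is at most $C\gamma_r^*\sum_J|J|^{3/2}\le C\gamma_r^*n_r^{3/2}$. Multiply by $K_r$ and sum over $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
By Lemma~\ref{L1}, $-1/f$ satisfies (A1). Choose a smooth $\chi$ supported in $[1/2,2]$ with $\sum_{j\in\Z}\chi(2^jx)^2=1$ for $x>0$. A tent $\Lambda$ of height one and half-width $h$ equals $\sum_{j\ge0}\phi_j^2$, where $\phi_j=\sqrt\Lambda\,\chi(2^j\Lambda)$. If $\ell\ge1$ is a power of two comparable to $2^j/h$, then
\[
\int|\phi_j|\le C2^{-j/2}\ell^{-1},\qquad\|\phi_j''\|\le C2^{-j/2}\ell .
\]
Taking Fourier coefficients of these functions, for all tents, we obtain $1/f=c-\sum_i|\hat g_i|^2$ with complex filters $g_i$ such that
\begin{equation}\label{filters}
g_{i,k}=(s_i/\ell_i)^{1/2}\gamma_{i,k},\qquad
|\gamma_{i,k}|\le\ell_i^{-1/2}\min\{1,\ell_i^2/k^2\},\qquad\sum_is_i<\infty .
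\end{equation}

Fix $i$ and apply Lemma~\ref{L3} to $\gamma_i$, with $\ell=\ell_i$ and the Huber functions
\[
\psi_r(z)=|z|^2-(|z|-r-1)_+^2 .
\]
Here $K_r=2(r+1)$ and $\gamma_r^*\le\ell^{-1/2}4^{-r}$. The $z_r$ are Gaussian with uniformly bounded variance, so $\E(\psi_{r+1}-\psi_r)(z_{r+1})\le Ce^{-cr^2}$. Thus $|(\gamma_i*Y)_0|^2$ has an expansion of cost at most $C\ell_i$. Consequently $\Phi=\frac12\sum_i|(g_i*Y)_0|^2$ has one of cost at most $C\sum_is_i$.

Let $K$ be the convolution operator on $\ell^2(\Z)$ with symbol $1/f$, which is the inverse of the covariance operator of $Y$. Obtain $K_0$ by deleting the entries that link past and future. Both operators are bounded and boundedly invertible. With $y^-$ and $y^+$ denoting the restrictions of $y$ to $t\le0$ and $t\ge1$, we have
\[
\tfrac12\langle y,(K_0-K)y\rangle=\sum_tB_t(y),\qquad
B_t(y)=\sum_i\operatorname{Re}\big\{(g_i*y^-)_t\overline{(g_i*y^+)_t}\big\}.
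\]
By \eqref{filters}, the term with index $(i,t)$ is a quadratic form of trace norm at most $C(s_i/\ell_i)\min\{1,(\ell_i/|t|)^{3/2}\}$. These bounds are summable over $i$ and $t$. By the Feldman--H\'ajek theorem and the density formula for trace class perturbations (Bogachev, 1998, Section~6.4), the law of $Y$ is equivalent to the Gaussian law with covariance $K_0^{-1}$, and the density is proportional to $\exp\sum_tB_t(Y)$. The latter law makes past and future independent. Since $\Phi_t-B_t(Y)$ is separated, Lemma~\ref{L2} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
Call the sequence $X$, and put
\[
\mu=\E\tau,\qquad\delta_n=\P(\tau>n),\qquad\kappa_n=n^{-1}\E[\tau^2;\tau\le n].
\]
Since $\mu<\infty$, we have
\begin{equation}\label{summable}
n\delta_n\to0,\qquad\sum_n(\delta_n+\kappa_n/n)<\infty .
\end{equation}
By the renewal theorem we can fix $b\ge1$ such that $\P(k\in R\mid0\in R)\ge2/(3\mu)$ for all $k\ge b$, and $\E[\tau;\tau>b]\le1/40$.

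Let $V=X+\sigma N$, where $N$ is independent standard Gaussian white noise. We fix $\sigma$ so large that $\sigma^2\ge3\max f$ and Lemma~\ref{Lmeet} below applies. Let $F=f+\sigma^2$, and let $p(v_I)$ be the Gaussian density of $V$ on a finite interval $I$. From now on $n$ is large, $L=40n$, and constants do not depend on $n$.

\emph{Step 1. Removing the long cycles.} Let $\Q$ be the stationary law of $(X,R,N)$ obtained when the cycle law is conditioned on $\tau\le n$. The joint law of the cycles meeting $I$ and of their position is the product of the cycle laws, divided by the mean length. At most $|I|$ cycles meet $I$. Hence
\begin{equation}\label{dom}
\Q\le\mu(1-\delta_n)^{-|I|}\,\P\quad\text{on }\sigma(X_I,N_I).
\end{equation}
For $|I|\le2L$ the factor is bounded. Moreover,
\begin{equation}\label{renewal}
\Q(k\in R\mid0\in R)\ge\P(k\in R\mid0\in R)-k\delta_n\ge\frac1{2\mu},\qquad b\le k\le2L .
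\end{equation}
Write $q(v_I)$ for the density of $V_I$ under $\Q$. Let $Z(s,t)$, $Z^{\rm r}(s,t)$ and $Z^{\rm l}(s,t)$ be the densities of the measures
\[
\Q(V_{(s,t]}\in\cdot\,,\,t\in R\mid s\in R),\qquad
\Q(V_{(s,t]}\in\cdot\mid s\in R),\qquad
\Q(V_{(s,t]}\in\cdot\,,\,t\in R).
\]
If $b\le t-s\le2L$, then by \eqref{dom} and \eqref{renewal} each of them has the form $p(v)\E(g(X_{(s,t]})\mid V_{(s,t]}=v)$, with $0\le g\le C$ and $\E g\ge c$. The canonical correlations of $X_{(s,t]}$ and $V_{(s,t]}$ are at most $1/2$. So \eqref{borell} shows that, uniformly in such $s,t$,
\begin{equation}\label{logmom}
\log(Z/p),\quad\log(Z^{\rm r}/p),\quad\log(Z^{\rm l}/p)\quad\text{are bounded in }L^2(\P).
\end{equation}

\emph{Step 2. Comparison with local terms.} Let $B_j=(jL,(j+1)L]$. Let $S_j=(S_j^-,S_j^+)$ be the pair of consecutive cuts with $S_j^-<jL+L/2\le S_j^+$. Let $\pi_j$ be the conditional $\Q$-law of $S_j$ given $V_{B_j}$. With $x=(j+1)L$, put
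\[
\Gamma_j=\frac{Z(S_j^+,S_{j+1}^-)}{Z^{\rm r}(S_j^+,x)\,Z^{\rm l}(x,S_{j+1}^-)} .
\]
For $I=B_0\cup\cdots\cup B_k$, independence of the cycles shows that the joint density of $V_I$ and $S=(S_0,\ldots,S_k)$ is
\begin{equation}\label{factor}
\prod_{j=0}^kq(v_{B_j})\pi_j(S_j)\ \prod_{j=0}^{k-1}\Gamma_j .
\end{equation}
Let $M$ be the $\Q$-law of $(V_{B_0},V_{B_1},S_0,S_1)$. Let $M'$ be the law obtained when $S_0,S_1$ are replaced by $S_0',S_1'$, drawn independently from $\pi_0,\pi_1$ given $V$. Define
\[
\Delta_n=\int\log\Gamma_0\,dM-\int\log\Gamma_0\,dM' .
\]
For fixed $n$ the pairs $S_j$ take finitely many values, so both integrals are finite by \eqref{logmom} and \eqref{dom}.

Let $V'$ be any sequence which, on each $B_j\cup B_{j+1}$, has the law of $V$ under $\Q$. Summing \eqref{factor} over $S$ and applying Jensen's inequality to $\bigotimes_j\pi_j$ gives
\[
\E\log q(V_I')\ge(k+1)\E_\Q\log q(V_{B_0})+k\int\log\Gamma_0\,dM' .
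\]
On the other hand, \eqref{factor} equals $q(v_I)\pi(S)$, where $\pi$ is the conditional law of $S$ given $V_I$. Since $\E_\Q\log\{\prod_j\pi_j(S_j)/\pi(S)\}\le0$,
\[
\E_\Q\log q(V_I)\le(k+1)\E_\Q\log q(V_{B_0})+k\int\log\Gamma_0\,dM .
\]
Therefore
\begin{equation}\label{compare}
\E\log q(V_I')\ge\E_\Q\log q(V_I)-k\Delta_n .
\end{equation}

\emph{Step 3. Moment bounds.} For adjacent intervals $I',I''$, the variable
\[
\log\frac{p(V_{I'\cup I''})}{p(V_{I'})p(V_{I''})}
\]
has $\P$-mean $-\frac12\sum_i\log(1-\rho_i^2)$ and variance $\sum_i\rho_i^2$, where the $\rho_i$ are the canonical correlations. Since $F$ is bounded above and below, the $\rho_i$ are bounded away from one, and $\sum_i\rho_i^2\le C\sum_kkr_k^2$. This variable is therefore bounded in $L^2(\P)$. By \eqref{logmom}, so is $\log\Gamma_0$ for each fixed value of $(S_0,S_1)$, uniformly in that value. Under $M$, given $S_0$ and $S_1$, the observations on $(S_0^+,S_1^-]$ have density $Z/\int Z\le Cp$. Thus $\log\Gamma_0$ is bounded in $L^2(M)$.

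Next, $Z(s,t)\ge Z(s,L)Z(L,t)$ implies
\[
-\log\Gamma_0\le\log\frac{Z^{\rm r}(S_0^+,L)}{Z(S_0^+,L)}+\log\frac{Z^{\rm l}(L,S_1^-)}{Z(L,S_1^-)} .
\]
Each term involves only one pair $(V_{B_j},S_j)$, which has the same law under $M'$ as under $M$. Given $S_j$, the observations involved have a density at most $Cp$. By \eqref{logmom}, the negative part of $\log\Gamma_0$ is bounded in $L^2(M')$. Applying the Cauchy--Schwarz inequality to the positive and negative parts of the measure $M-M'$, we obtain
\begin{equation}\label{DTV}
\Delta_n\le C\,\mathrm{TV}(M,M')^{1/2}.
\end{equation}

\emph{Step 4. Coupling of two sets of cuts.} Let $T$ be the last cut not exceeding $L$. Given $(V_{B_0},T)$, the pair $S_0$ is independent of $(V_{B_1},S_1)$. Replacing $S_0$ by $S_0'$ thus changes $M$ by at most the total variation distance between the laws of $(V_{B_0},S_0,T)$ and $(V_{B_0},S_0',T)$.

Let $R'$ be a conditionally independent copy of $R$ given $V_{B_0}$. If $R$ and $R'$ have a common point in $[L/2,L)$, exchange their parts to the right of the first such point. The conditional weights are products over cycles, so this exchange preserves the joint law. It leaves $S_0(R)$ unchanged and replaces $T(R)$ by $T(R')$. The distance in question is therefore at most the probability that there is no common point.

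The subsequent replacement of $S_1$ by $S_1'$ is treated symmetrically, with the first cut not less than $L$, the block $B_1$ and the interval $[L,3L/2)$. Lemma~\ref{Lmeet} and \eqref{DTV} now give
\begin{equation}\label{Delta}
\Delta_n\le C(\kappa_n+e^{-cn}).
\end{equation}

\emph{Step 5. Changing the noise.} Apply the Hahn--Banach theorem to the sublinear functional that assigns to a continuous function the infimum of the means of its trigonometric majorants of degree at most $2L$. This yields a probability measure $\nu$ on the circle with
\[
\int e^{ij\theta}\,d\nu=0\quad(0<|j|\le2L),\qquad
\int\frac{d\nu}F-\int\frac1F=e_{2L}(-1/F).
\]
Since $F$ is even, we may take $\nu$ symmetric. Let $N'$ be a centred Gaussian sequence with spectral measure $\nu$, independent of $X$, and let $X$ have its $\Q$-law. Then $V'=X+\sigma N'$ is admissible in \eqref{compare}. By \eqref{dom}, \eqref{compare} and the inequality $\E_\Q\log q(V_I)\ge\E_\Q\log p(V_I)$,
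\[
\E_\Q\log p(V_I)-\E\log p(V_I')\le\log\mu+2\delta_n|I|+k\Delta_n .
\]
Let $\Sigma$ be the $\P$-covariance matrix of $V_I$ and let $v_\theta=(e^{it\theta})_{t\in I}$. The left-hand side equals
\[
\frac{\sigma^2}2\Big\{\int\langle v_\theta,\Sigma^{-1}v_\theta\rangle\,\nu(d\theta)-\tr\Sigma^{-1}\Big\}.
\]
The inverse of a compression of a positive operator is at most the compression of the inverse, so $\tr\Sigma^{-1}\le|I|\int1/F$. Also $\langle v_\theta,\Sigma^{-1}v_\theta\rangle\ge|I|^2/\langle v_\theta,\Sigma v_\theta\rangle$, and $\langle v_\theta,\Sigma v_\theta\rangle/|I|\to F(\theta)$ uniformly by Fej\'er's theorem. Divide by $|I|=(k+1)L$ and let $k\to\infty$. This gives
\[
\frac{\sigma^2}2\,e_{80n}(-1/F)\le2\delta_n+\frac{\Delta_n}{40n}.
\]
The right-hand side is summable by \eqref{summable} and \eqref{Delta}. Since $e_n$ is non-increasing in $n$, the function $-1/F$ satisfies (A2). By Lemma~\ref{L1}, so does $f$.
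\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Sufficiency in both parts follows from Proposition~\ref{P1} and Remark~\ref{R1}. For necessity, let $Y$ be a function of a chain $(Z_t)$ as in the definition, with kernel $\mathsf P$ and stationary law $\pi$. Then $Y$ is absolutely regular and hence purely non-deterministic.

\emph{Step 1. The canonical correlations are summable.} The small set theorem (Nummelin, 1984, Theorem~2.1) states that every irreducible non-negative kernel has a power dominating some $s\otimes\nu$, where $\nu$ is a probability measure and $s\ge0$ is not negligible for a maximal irreducibility measure. Thus $\mathsf P^m\ge s\otimes\nu$ with $\pi(s)>0$. By the Markov property,
\begin{equation}\label{minor}
\text{the law of }\big((Y_t)_{t\le0},(Y_t)_{t\ge m}\big)\text{ dominates a product measure of mass }\epsilon=\pi(s).
\end{equation}
Let $\xi,\eta$ be the standardized canonical variables of finite sections of these two sequences, with correlations $\rho_i$. By \eqref{minor}, all $\rho_i<1$. Let $\mathsf m_\rho$ be the density of $(\xi,\eta)$ with respect to the product of its standard Gaussian marginals. Then $\mathsf m_\rho\ge a\otimes b$, where $a$ and $b$ are the densities of the two marginals of the dominated measure. They take values in $[0,1]$ and have mean $\epsilon$.

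Let $\mathsf m_{-1/2}$ be the corresponding density with all correlations equal to $-1/2$. Mehler's formula and \eqref{borell2} give
\[
\prod_i\frac1{1+\rho_i/2}=\langle\mathsf m_\rho,\mathsf m_{-1/2}\rangle\ge\langle a\otimes b,\mathsf m_{-1/2}\rangle\ge\epsilon^4 .
\]
So $\sum_i\rho_i\le2\epsilon^{-4}$, uniformly over the sections. Closing the gap changes the projection onto the future by an operator of finite rank. Hence $\Pi_-\Pi_+$ is of trace class. By Peller's theorem $f=|P|^2w$, where $w$ is continuous and strictly positive, with $\sum_k|k||\hat w_k|^2<\infty$. Since $f$ is even, $P$ may be taken real.

\emph{Step 2. Removing the polynomial.} Let $d$ be the degree of $P$. The spectral representation defines a stationary Gaussian sequence $W$ with density $w$ and $Y=P(B)W$, where $B$ is the backshift. On the unit circle, $P(z)/P(rz)$ is bounded by $2^d$ and tends to one almost everywhere as $r\uparrow1$. Hence $W_0$ lies in the closed span of $(Y_t)_{t\le0}$. Since $P(z)=\pm z^dP(1/z)$, it also lies in the closed span of $(Y_t)_{t\ge d}$.

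If $d\ge1$, then $W_0$ is a function of the past and also of the future. These are conditionally independent given $Z_0$, so $W_0$ is almost surely a function of $Z_0$. This is trivial for $d=0$. In either case we can write $W_t=h(Z_t)$.

If $Y$ is regenerative, then $d\ge1$ is impossible. Indeed, past and future are independent given $0\in R$, so the non-degenerate Gaussian variable $W_0$ would be constant on an event of positive probability.

\emph{Step 3. Noise creates independent cycles.} Let $X=W+N$, with independent standard Gaussian white noise $N$. Let $\varphi$ and $\tilde\varphi$ be the centred normal densities with variances $1$ and $1/2$. Then $\varphi(x-y)\ge2^{-1/2}e^{-y^2}\tilde\varphi(x)$. The kernel $2^{-1/2}e^{-h(z')^2}\mathsf P(z,dz')$ has the same null sets as $\mathsf P$, so the small set theorem applies to it. With new $m,s,\nu$, we obtain
\begin{equation}\label{split}
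\P\big((X_1,\ldots,X_m,Z_m)\in\cdot\mid Z_0=z\big)\ge s(z)\,\tilde\varphi^{\otimes m}\otimes\nu,\qquad\pi(s)>0 .
\end{equation}

Start from $Z_0\sim\nu$ and generate the process by successive moves. According to a fair coin, a move is either one ordinary step or a block of $m$ steps. In the second case, use the component in \eqref{split} with probability $s(z)$ and the residual law otherwise. End a cycle whenever this component is used. The state then has law $\nu$ and is independent of all observations so far. Thus the cycles are i.i.d.

The kernel of a move that does not end a cycle is $\mathsf H=(\mathsf P+\mathsf P^m-s\otimes\nu)/2$. Iterating $\pi=\pi(s)\nu/2+\pi\mathsf H$ gives $\sum_k\nu\mathsf H^k1\le2/\pi(s)$, so the mean cycle length is finite. Length $k+m$ has probability at least $2^{-k-1}\nu\mathsf P^ks$, which is positive for all large $k$. So the length is aperiodic. The shifts of the process converge in law both to the stationary $X$ and to the stationary concatenation of the cycles. Hence $X$ is regenerative. Proposition~\ref{P2} shows that $w+1$, and therefore $w$, satisfies (A2).
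\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Since $kc_k$ is bounded, $\sum_kkc_k^2<\infty$. As $f$ is continuous and positive, $\log f$ satisfies the Ibragimov--Solev criterion, which gives absolute regularity.

Put $d_n=c_{n-1}-2c_n+c_{n+1}\ge0$, so that $c_k=\sum_{n>k}(n-k)d_n$. With the Fej\'er kernel $F_n(\theta)=\sin^2(n\theta/2)/(n\sin^2(\theta/2))$, we have
\[
f=\mathrm{const}\pm\sum_{n\ge2}nd_nF_n .
\]
Clearly $e_N(\pm F_n)=0$ for $N\ge n$, and $e_N(F_n)\le1$. Since $\sum_nn^2d_n\le C\sum_kc_k$, part (i) follows. For $N<n$ and $|\theta|\le\pi$,
\[
F_n(\theta)\le\frac{Cn}{(N|\theta|+\pi)^2}\le\frac{Cn}N\{F_N(\theta)+F_N(\theta+\pi/N)\}.
\]
Hence $e_N(-F_n)\le Cn/N$. For the negative sign we obtain
\[
\sum_Ne_N(f)\le C\sum_nd_nn^2\log n\le C\sum_kc_k(1+\log k).
\]

Conversely, the mean of a polynomial $p\le f$ of degree less than $n$ equals its average over the $n$th roots of unity. It is therefore at most $r_0-2\sum_{j\ge1}c_{jn}$. Thus $e_{n-1}(f)\ge(2/n)\sum_{k\ge n}c_k$, and (A2) fails if $\sum_kc_k\log k=\infty$. Since $f$ has no zeros, the polynomial in Theorem~\ref{T1}(ii) would have to be constant. So there is no Markov representation.
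\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\Theta(\lambda,\cdot)$ be the non-decreasing map that carries $\mathcal N(0,1)$ to $\mathrm{Poisson}(\lambda)$. By iteration in $L^1$ we can construct $Y_t=\Theta(\lambda_t,G_t)$ as a causal function of i.i.d.\ standard normal variables $G_t$. In particular, $Y$ is ergodic and has a trivial past tail field. With the martingale differences $\eta_t=Y_t-\lambda_t$ we have $\bar Y_t=\sum_ja_j\bar Y_{t-j}+\eta_t$, so the spectral density is bounded.

For $t\ge1$ put
\[
h_t=\sum_{i\ge0}a_{t+i}\bar Y_{-i},\qquad\lambda_t^0=\lambda_t-h_t\ge\omega,\qquad\xi_t=Y_t/\lambda_t^0-1 .
\]
Here $\lambda_t^0$ depends only on $Y_1,\ldots,Y_{t-1}$. Let $\P^0$ be the law of the future generated with the intensities $\lambda_t^0$. Both Kullback--Leibler divergences between $\P^0$ and the conditional law of the future given the past are at most $\sum_th_t^2/\omega$, and $\E\sum_th_t^2\le C\sum_jja_j^2<\infty$. So the law of $Y$ is equivalent to the product of the law of the past and $\P^0$. Its density is $D=\lim_ND_N$, where
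\begin{equation}\label{LR}
D_N=\prod_{t=1}^N(\lambda_t/\lambda_t^0)^{Y_t}e^{-h_t}\le\exp\Big(\sum_{t=1}^Nh_t\xi_t\Big).
\end{equation}

(i) It follows that the joint law of past and future has a density with respect to the product of its marginals. Condition this density on $(Y_t)_{t\le-n}$ and the future. By reverse martingale convergence and tail triviality, the result tends to one in $L^1$. This is absolute regularity.

(ii) Let $\Phi=Y_0\log(\lambda_0/\omega)$. Then $\log D_N-\sum_{|t|\le N}\Phi_t$ is separated. Choose $0<\epsilon<\gamma-3/2$ and apply Lemma~\ref{L3} with $\ell=1$, the coefficients $a_k$ (zero for $k\le0$), and
\[
\psi_r(y,z)=\min\{y,2^{\epsilon r}\}\,\log\max\{1,(\E Y_0+z)/\omega\},\qquad y\ge0,\ z\text{ real}.
\]
We have $K_rn_r^{3/2}\gamma_r^*\le C2^{r(3/2+\epsilon-\gamma)}$. Moreover,
\[
\E(\psi_{r+1}-\psi_r)(Y_0,z_{r+1})\le C\,\E[Y_0^2;Y_0>2^{\epsilon r}]^{1/2}=O(4^{-r}),
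\]
since all moments are finite. Hence $\Phi$ has an expansion of finite cost, and Lemma~\ref{L2} applies.

(iii) Statement \eqref{minor} holds for any process with a Markov representation. Put $x=(\bar Y_{-i})_{i\ge m}$. The joint law of $x$ and the future dominates a non-zero product measure. This measure has a density $a\otimes b$ with respect to the product of the law of $x$ and $\P^0$. Let $b_N=\E^0(b\mid Y_1,\ldots,Y_N)$. For almost all $x$, all $N$ and all values of the counts $Y_1,\ldots,Y_N$, the average of $D_N$ over $Y_{1-m},\ldots,Y_0$ given $x$ is at least $a(x)b_N$.

Under $\P^0$ the $\xi_t$ are martingale differences with conditional variances at most $1/\omega$. By martingale convergence, the event
\[
B=\Big\{\inf_Nb_N\ge c,\ \ \sup_N\max_{0\le i<m}\Big|\sum_{t\le N}a_{t+i}\xi_t\Big|\le1/c\Big\}
\]
has positive $\P^0$-probability for small $c$. Poisson laws have all exponential moments. So for suitable $c$ and $C$ the event
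\[
A=\Big\{a(x)\ge c,\ \ \E\Big(\exp\Big(c^{-1}\sum_{0\le i<m}|\bar Y_{-i}|\Big)\,\Big|\,x\Big)\le C\Big\}
\]
also has positive probability. Let $H_N$ have entries $a_{t+i}$ for $1\le t\le N$ and $i\ge m$, and zero rows otherwise. Its operator norm is at most one. After removing a null set from $A$, we obtain from \eqref{LR} that
\begin{equation}\label{rect}
\langle\xi,H_Nx\rangle\ge-C\quad\text{on }A\times B,\quad\text{for all }N .
\end{equation}

We test \eqref{rect} with correlated Gaussian variables, in the spirit of the proof of Grothendieck's inequality by Rietz (1974) and of Pisier (2017). The vector $x$ is a function of $G=(G_{-i})_{i\ge m}$. Generate $\P^0$ by $Y_t=\Theta(\lambda_t^0,G_t')$ from a standard Gaussian sequence $G'=(G_t')_{t\ge1}$. Let $G'$ and $G$ be jointly Gaussian with cross-covariance $-rU$, where $0<r<1$ and $U$ is a contraction. Define the bounded operators
\[
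M_A=\E[\1_A\,xG^{\mathsf T}],\qquad M_B=\E[\1_B\,\xi G'^{\mathsf T}].
\]
Let $H_N=\sum_ks_kv_ku_k^{\mathsf T}$ be the singular value decomposition. The variables $\1_A\langle u_k,x\rangle$ and $\1_B\langle v_k,\xi\rangle$ are bounded in $L^2$. Expand them in Wiener chaos. The components of order at least two contribute at most $Cr^2$ to the expectation of their product. Thus, with $\|\cdot\|_1$ the trace norm,
\[
-C\le\E[\1_A\1_B\langle\xi,H_Nx\rangle]
\le\langle\E[\1_B\xi],H_N\E[\1_Ax]\rangle-r\tr(U^{\mathsf T}M_B^{\mathsf T}H_NM_A)+Cr^2\|H_N\|_1 .
\]
The first term on the right is bounded, because $x$ and $\xi$ have bounded covariance operators. Choosing $U$ from the polar decomposition gives
\begin{equation}\label{trace}
r\|M_B^{\mathsf T}H_NM_A\|_1\le C+Cr^2\|H_N\|_1 .
\end{equation}

We claim that $M_A$ and $M_B$ are Fredholm operators. The function $g(\lambda)=\E[\Theta(\lambda,G_0)G_0]$ is continuous and positive for $\lambda>0$. Approximating $\1_B$ by its conditional expectation given $G_1',\ldots,G_{t-1}'$, we see that the diagonal entries of $M_B$ are $\E[\1_Bg(\lambda_t^0)/\lambda_t^0]+o(1)$. Their lower limit is positive, since $\lambda_t^0\ge\omega$ and $\E^0\lambda_t^0=\E Y_0$. Splitting into $s<t$ and $s>t$ and using martingale orthogonality gives
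\[
\E\Big(\sum_{s\ne t}c_{ts}\xi_tG_s'\Big)^2\le C\sum_{s\ne t}c_{ts}^2
\]
for all finite arrays. By duality, the off-diagonal part of $M_B$ is Hilbert--Schmidt. So $M_B$ is Fredholm.

Since $\sum_ja_j<1$, the operator $M_A$ is the product of an invertible Toeplitz operator and $(\E[\1_A\eta_{-i}G_{-j}])_{i,j\ge m}$. The diagonal entries of this matrix tend to $\P(A)\E g(\lambda_0)>0$, by tail triviality. Its off-diagonal part is Hilbert--Schmidt by the same estimate, now using $\E\lambda_0^2<\infty$. This proves the claim.

Fredholm operators are invertible up to finite rank. Hence $\|H_N\|_1\le C\|M_B^{\mathsf T}H_NM_A\|_1+C$. With $r$ small and fixed, \eqref{trace} gives $\sup_N\|H_N\|_1<\infty$. Adding the finitely many missing columns proves (iii).

(iv) For $2^k\le j<2^{k+1}$ let $a_j=\epsilon2^{-3k/2}(1+\zeta_j)$, with $\epsilon>0$ small. On each such block, let the $\zeta_j=\pm1$ be the coefficients of the Rudin--Shapiro polynomial of length $2^k$, whose modulus on the circle is at most $2^{(k+1)/2}$ (Rudin, 1959).

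The matrix $(\zeta_{i+j})$ with $2^{k-1}\le i,j<2^k$ has operator norm at most $2^{(k+1)/2}$ and squared Hilbert--Schmidt norm $4^{k-1}$. Its trace norm is therefore at least $2^{(3k-5)/2}$. The matrix of ones of the same size has trace norm $2^{k-1}$. So infinitely many disjoint diagonal blocks of $(a_{i+j})$ have trace norm at least $\epsilon/8$. This matrix is not of trace class, and (iii) applies.
\end{proof}

\begin{lem}\label{Lmeet}
In the setting of the proof of Proposition~\ref{P2}, let $B$ and $J$ be intervals of lengths $40n$ and $20n$. Under $\Q$, let $R'$ be a conditionally independent copy of $R$ given $V_B$. If $\sigma$ exceeds a constant that does not depend on $n$, then for all large $n$
\[
\Q(R\cap R'\cap J=\emptyset)\le C(\kappa_n^2+e^{-cn}).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{Lmeet}]
Call a set \emph{dense} if it misses $[t,t+b]$ for at most $5n$ points $t\in J$. A point at which $R$ misses this interval lies in a cycle longer than $b$. The number of such points is thus at most $n+\sum_{i=1}^{20n}\tau_i\1\{\tau_i>b\}$, where the $\tau_i\le n$ are the i.i.d.\ lengths of the cycles after the first one meeting $J$. The sum has mean at most $n$ and variance at most $40n^2\kappa_n$. Bennett's inequality for a deviation of $3n$ gives
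\begin{equation}\label{dense}
\Q(R\text{ is not dense})\le(40e\kappa_n/3)^3\le C\kappa_n^2 .
\end{equation}
The same bound holds for $R'$.

Fix a dense set $A$, and call $r$ \emph{favourable} if $A\cap J$ meets $[r+b,r+3b]$. If $R$ is dense, there are at least $10n-3b$ values of $t$ with $[t,t+3b]\subset J$ such that $R$ meets $[t,t+b]$ and $A$ meets $[t+2b,t+3b]$. So $R$ contains at least $(10n-3b)/(b+1)$ favourable points. By \eqref{renewal}, from each favourable cut the set $R$ hits $A\cap J$ within $3b$ steps with probability at least $1/(2\mu)$. Apply the strong Markov property at every $(3b+1)$th favourable cut. This gives
\begin{equation}\label{avoid}
\Q(R\text{ is dense},\ R\cap A\cap J=\emptyset)\le e^{-c_1n},
\end{equation}
where $c_1>0$ depends only on $b$ and $\mu$.

The joint law of $(X,R,V_B,R')$ has density
\[
\exp\Big(\frac{\langle V_B,X_B\rangle}{\sigma^2}-\frac{|X_B|^2}{2\sigma^2}\Big)
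=\exp\Big(\frac{|X_B|^2}{2\sigma^2}+\frac{\langle N_B,X_B\rangle}\sigma\Big)
\]
with respect to a law under which $(X,R)$ keeps its distribution and is independent of $(V_B,R')$. Under that law $V_B$ is pure noise, and $R'$ is drawn from the same kernel given $V_B$.

By \eqref{dom} and the boundedness of $f$, there is a constant $C_0$, independent of $\sigma$, such that $|X_B|^2$ and $|N_B|^2$ are at most $C_0n$ outside an event of $\Q$-probability at most $Ce^{-n}$. If these bounds hold and $\sigma\ge\max\{1,4C_0/c_1\}$, then the density is at most $e^{c_1n/2}$. By \eqref{avoid}, the probability that $R$ and $R'$ are both dense and do not meet in $J$ is at most $Ce^{-n}+e^{-c_1n/2}$. Together with \eqref{dense}, this proves the lemma.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Berbee, H. (1987). Chains with infinite connections: uniqueness and Markov representation. \emph{Probab. Theory Related Fields} {\bf 76}, 243--253.

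Berbee, H. C. P. and Bradley, R. C. (1984). A limitation of Markov representation for stationary processes. \emph{Stochastic Process. Appl.} {\bf 18}, 33--45.

Bogachev, V. I. (1998). \emph{Gaussian Measures}. American Mathematical Society, Providence.

Borell, C. (1982). Positivity improving operators and hypercontractivity. \emph{Math. Z.} {\bf 180}, 225--234.

Comets, F., Fern\'andez, R. and Ferrari, P. A. (2002). Processes with long memory: regenerative construction and perfect simulation. \emph{Ann. Appl. Probab.} {\bf 12}, 921--943.

Doukhan, P., Fokianos, K. and Tj\o stheim, D. (2012). On weak dependence conditions for Poisson autoregressions. \emph{Statist. Probab. Lett.} {\bf 82}, 942--948. Correction: {\bf 83} (2013), 1926--1927.

Doukhan, P. and Neumann, M. H. (2019). Absolute regularity of semi-contractive GARCH-type processes. \emph{J. Appl. Probab.} {\bf 56}, 91--115.

Edwards, R. G. and Sokal, A. D. (1988). Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} {\bf 38}, 2009--2012.

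Fokianos, K., Rahbek, A. and Tj\o stheim, D. (2009). Poisson autoregression. \emph{J. Amer. Statist. Assoc.} {\bf 104}, 1430--1439.

Fortuin, C. M. and Kasteleyn, P. W. (1972). On the random-cluster model I. \emph{Physica} {\bf 57}, 536--564.

Ganelius, T. (1956). On one-sided approximation by trigonometrical polynomials. \emph{Math. Scand.} {\bf 4}, 247--258.

Graham, C. (2021). Regenerative properties of the linear Hawkes process with unbounded memory. \emph{Ann. Appl. Probab.} {\bf 31}, 2844--2863.

Helson, H. and Sarason, D. (1967). Past and future. \emph{Math. Scand.} {\bf 21}, 5--16.

Ibragimov, I. A. and Solev, V. N. (1969). A condition for the regularity of a Gaussian stationary process. \emph{Soviet Math. Dokl.} {\bf 10}, 371--375.

Neumann, M. H. (2011). Absolute regularity and ergodicity of Poisson count processes. \emph{Bernoulli} {\bf 17}, 1268--1284.

Nummelin, E. (1984). \emph{General Irreducible Markov Chains and Non-negative Operators}. Cambridge University Press.

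Peller, V. V. (1980). Hankel operators of class $\mathfrak S_p$ and their applications (rational approximation, Gaussian processes, the problem of majorizing operators). English translation: \emph{Math. USSR-Sb.} {\bf 41} (1982), 443--479.

Peller, V. V. (1998). An excursion into the theory of Hankel operators. In \emph{Holomorphic Spaces}, MSRI Publications {\bf 33}, 65--120.

Pisier, G. (2017). On uniformly bounded orthonormal Sidon systems. \emph{Math. Res. Lett.} {\bf 24}, 893--932.

Raad, M. B. (2019). Renewal time points for Hawkes processes. arXiv:1906.02036.

Rietz, R. E. (1974). A proof of the Grothendieck inequality. \emph{Israel J. Math.} {\bf 19}, 271--276.

Rudin, W. (1959). Some theorems on Fourier coefficients. \emph{Proc. Amer. Math. Soc.} {\bf 10}, 855--859.

\endgroup
\end{document}
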